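\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[A short proof of the Bapat--Jordan theorem]{A short proof of the Bapat--Jordan theorem on lower central series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of A. Bapat and D. Jordan \cite{BJ} that $[M_j,L_k]\subset L_{j+k}$ for odd $j$, where $L_k$ is the lower central series of an associative algebra in a symmetric tensor category, and $M_k$ is the ideal generated by $L_k$. Earlier proofs rest on an antisymmetrized identity in five variables, checked coefficient by coefficient. We show instead that $[a,b[c,[d,e]]]$ is skew-symmetric in all five variables modulo $L_4$, and apply the Jacobi identity. The argument never divides by $2$, so it also covers algebras over $\ZZ[1/3]$, for which a computer calculation had been used.
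\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be a unital associative algebra, with bracket $[a,b]=ab-ba$. Its \emph{lower central series} is given by $L_1:=A$ and $L_{k+1}:=[A,L_k]$, and $M_k:=AL_k$ is the two-sided ideal generated by $L_k$. Feigin and Shoikhet \cite{FS} showed that $[M_3,A]\subset L_3$. Our aim is a simple proof of the following stronger result, which is Theorem 1.3 of \cite{BJ} when the characteristic is zero:

\begin{theorem}\label{main}
Let $A$ be an algebra in a symmetric tensor category over a field of characteristic different from $3$. Then $[M_j,L_k]\subset L_{j+k}$ for all odd $j\geq 1$ and all $k\geq 1$.
\end{theorem}

In Section 3, we prove a version for arbitrary rings, from which Theorem \ref{main} is deduced formally in Section 4:

\begin{theorem}\label{rings}
Let $A$ be a unital associative ring, and let $j=2r+1$ with $r\geq 0$. Then $3^r[M_j,L_k]\subset L_{j+k}$ for all $k\geq 1$.
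\end{theorem}

As in \cite{BJ}, one obtains the inclusion conjectured in \cite{EKM}:

\begin{corollary}\label{products}
In the setting of Theorem \ref{main}, if at least one of $j,k$ is odd, then $M_jM_k\subset M_{j+k-1}$.
\end{corollary}

For ordinary algebras, this corollary goes back to Sharma and Srivastava \cite{SS}; see also \cite{GP} and \cite{DK}. Those arguments work modulo the ideals $M_n$, whereas Theorem \ref{main} is a statement modulo the smaller Lie ideals $L_n$.

The difficulty of Theorem \ref{main} lies in the case $[M_3,A]\subset L_4$. In \cite{BJ}, Lemma 6.1, this case is derived from the identity
\[
\mathrm{Alt}_G\,[x\star[y,[z,u]],v]=\mathrm{Alt}_G\bigl(4[z\star x,[y,[v,u]]]-2[x,[z,[y,u\star v]]]\bigr),
\]
where $x\star y=\frac12(xy+yx)$ and $\mathrm{Alt}_G$ is antisymmetrization over a group of order $12$. The identity is verified by expanding both sides and comparing ten coefficients. The simplest earlier account that we know is that of Abughazalah and Etingof (\cite{AE}, Section 3), which includes a streamlined induction on $j$ due to D. Grinberg. It relies on the same identity, and removes the need for $\frac12$ by a computer calculation (\cite{AE}, Remark 3.9).

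We use neither this identity nor a substitute for it; the longest expansion below is the one-line formula \eqref{basic}. The new step is the observation that
\[
b[c,[d,e]]\equiv d[e,[b,c]]\pmod{L_3}.
\]
Combined with two sign changes already noted in \cite{BJ}, this makes $[a,b[c,[d,e]]]$ totally skew-symmetric modulo $L_4$, and the Jacobi identity then puts three times this element in $L_4$.

The other ingredients are known, although we prove all that we use. Playing total skew-symmetry against the Jacobi identity is the standard way to show that $3[[a,b],c][d,e]\in M_4$; see \cite{Kr}, Lemma 2.2, and the references there to Volichenko and others. The skew-symmetry of $[c,b[d,e]]$ modulo $L_3$ is implicit in the description of $L_2/L_3$ by differential forms in \cite{FS}, and an integral version appears in \cite{BEJKL}, Section 4. Our induction on $j$ is that of \cite{BJ} and \cite{AE}, with minor changes.

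In Section 5, we comment on the roles of the primes $2$ and $3$.

\section{Preliminaries}
In this section, we fix notation and record two standard facts. We abbreviate $[x_1,[x_2,\ldots,[x_{n-1},x_n]\ldots]]$ to $[x_1,\ldots,x_n]$. Products and brackets of additive subgroups of a ring $A$ are understood as additive spans. We have $L_{k+1}\subset L_k$, and $M_k$ is a two-sided ideal because $wa=aw-[a,w]$.

\begin{lemma}\label{jacobi}
If $U\subset A$ is an additive subgroup with $[A,U]\subset L_{n+1}$, then $[L_k,U]\subset L_{n+k}$ for all $k\geq 1$. In particular, $[L_k,L_n]\subset L_{n+k}$.
\end{lemma}
\begin{proof}
By the Jacobi identity, $\ad[x_1,\ldots,x_k]$ is a signed sum of products of $k$ operators $\ad x_i$.
\end{proof}

An element of a free algebra, over $\ZZ$ or a field, is called \emph{multilinear} if it is homogeneous of degree one in every generator.

\begin{lemma}\label{monomials}
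A multilinear element of $L_k$ in a free algebra is a linear combination of brackets $[m_1,\ldots,m_k]$ of monomials, such that each generator occurs exactly once in $m_1\cdots m_k$.
\end{lemma}
\begin{proof}
Brackets of $k$ monomials span $L_k$, and each is homogeneous in every generator. Discard those which are not multilinear.
\end{proof}

\section{Brackets of $M_j$ with $L_k$}

\begin{lemma}\label{skew}
Let $x,y\in A$ and $w\in L_k$. Modulo $L_{k+1}$, both $[x,yw]$ and $x[y,w]$ change sign when $x$ and $y$ are interchanged.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{basic}
[x,yw]+[y,xw]=x[y,w]+y[x,w]=[xy,w]+[y,[x,w]],
\end{equation}
as all three expressions equal $xyw+yxw-xwy-ywx$. The last lies in $L_{k+1}$.
\end{proof}

\begin{lemma}\label{key}
In the free ring $\ZZ\langle a,b,c,d,e\rangle$, the element $f:=[a,b[c,d,e]]$ satisfies $3f\in L_4$.
\end{lemma}
\begin{proof}
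The group $S_5$ acts on the free ring by permuting the generators, and preserves each $L_k$. Let $\pi:=(b\,d)(c\,e)$. The Leibniz rule gives
\begin{equation}\label{leibniz}
b[c,d,e]=[c,b[d,e]]+[b,c][d,e].
\end{equation}
We claim that $\pi$ fixes both terms on the right modulo $L_3$. It changes the second term by $[[d,e],[b,c]]\in L_3$. The first term changes sign modulo $L_3$ under each of the transpositions
\[
(c\,b),\qquad (b\,d),\qquad (d\,e):
\]
for $(c\,b)$ apply Lemma \ref{skew} with $w=[d,e]$; for $(b\,d)$ apply it to $b[d,e]$ with $w=e$, and bracket with $c$; for $(d\,e)$ it is clear. So the first term is skew-symmetric in $b,c,d,e$ modulo $L_3$. As $\pi$ is even, the claim follows. Bracketing \eqref{leibniz} with $a$, we get $\pi f\equiv f\pmod{L_4}$.

Now consider the subgroup
\[
H:=\{\sigma\in S_5 : \sigma f\equiv\sgn(\sigma)f \pmod{L_4}\}.
\]
It contains $\pi$, it clearly contains $(d\,e)$, and it contains $(a\,b)$ by Lemma \ref{skew} with $w=[c,d,e]$. Conjugating these two transpositions by $\pi$, we find that it also contains $(b\,c)$ and $(a\,d)$. Since $(c\,b),(b\,a),(a\,d),(d\,e)$ generate $S_5$, we have $H=S_5$. The Jacobi identity therefore gives
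\[
0=[a,b[c,d,e]]+[a,b[d,e,c]]+[a,b[e,c,d]]\equiv 3f\pmod{L_4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{rings}]
We use induction on $r$. For $r=0$ we have $M_1=A$, and there is nothing to prove. Let $r\geq 1$. By Lemma \ref{jacobi} with $U=3^rM_j$, it suffices to show that $3^r[A,M_j]\subset L_{j+1}$.

The group $[A,M_j]$ is spanned by the values of $f$ at $a,b,c,d\in A$ and $e\in L_{j-2}$. By Lemmas \ref{key} and \ref{monomials}, $3f$ is an integer combination of brackets $[m_1,m_2,m_3,m_4]$ of monomials, in each of which some $m_i$ contains the letter $e$. Interchanging $m_3$ and $m_4$ if necessary, we may assume $i\leq 3$. The value of $m_i$ lies in the ideal $M_{j-2}$, so the induction hypothesis yields
\[
3^{r-1}[m_i,\ldots,m_4]\in 3^{r-1}[M_{j-2},L_{4-i}]\subset L_{j+2-i}.
\]
The remaining $i-1$ brackets carry this element into $L_{j+1}$. Hence the value of $3^rf$ lies in $L_{j+1}$.
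\end{proof}

\section{From rings to symmetric tensor categories}
Let $K$ be a field in which $3\neq 0$, and let $\cC$ be a symmetric tensor category over $K$. We use only that $\cC$ is abelian, $K$-linear and symmetric monoidal, with $\ot$ bilinear and right exact in each variable. Let $A$ be a unital associative algebra in $\cC$.

A multilinear polynomial $p\in K\langle x_1,\ldots,x_n\rangle$ defines a morphism $p_A:A^{\ot n}\to A$: a monomial acts by permuting the tensor factors into the order of its letters, and then multiplying. By associativity and the naturality of the symmetry, substitution of polynomials corresponds to composition of morphisms. As in \cite{BJ}, $L_k$ is the image of $[x_1,\ldots,x_k]_A$. For subobjects $U,V\subset A$, the subobjects $UV$ and $[U,V]$ are the images of $U\ot V$ under the product and the bracket, and $M_k:=AL_k$.

\begin{proof}[Proof of Theorem \ref{main}]
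Tensor products of epimorphisms are epimorphisms, so $[M_j,L_k]$ is the image of $p_A$, where
\[
p:=\bigl[x_0[x_1,\ldots,x_j],[y_1,\ldots,y_k]\bigr].
\]
Apply Theorem \ref{rings} to the free $K$-algebra on these $j+k+1$ letters. As $3$ is invertible, $p$ lies in the term $L_{j+k}$ of that algebra. By Lemma \ref{monomials}, $p$ is a linear combination of multilinear brackets $q=[m_1,\ldots,m_{j+k}]$ of monomials. Each $q_A$ factors through $[x_1,\ldots,x_{j+k}]_A$, so the image of $p_A$ is contained in $L_{j+k}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{products}]
We follow \cite{BJ}. First let $A$ be an ordinary $K$-algebra. We have $M_jM_k=AL_jL_k$ and $L_jL_k\subset L_kL_j+L_{j+k}$, so it suffices to prove $L_jL_k\subset M_{j+k-1}$ for $k$ odd. This is clear for $j=1$. For $j\geq 2$, take $x\in L_{j-1}$, $a\in A$ and $y\in L_k$. Then Theorem \ref{rings} gives
\[
[x,a]y=[x,ay]-a[x,y]\in [L_{j-1},M_k]+AL_{j+k-1}\subset M_{j+k-1}.
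\]
In particular, in the free algebra, $x_0[x_1,\ldots,x_j]\,y_0[y_1,\ldots,y_k]$ is a linear combination of multilinear terms $m_0[m_1,\ldots,m_{j+k-1}]$, where the $m_i$ are monomials. Evaluating on an algebra in $\cC$, as in the previous proof, gives the general case.
\end{proof}

\section{Remarks and an open question}

\begin{remark}
Modulo $L_3$, the element $b[c,d,e]$ has the symmetries of a Riemann curvature tensor: it is skew in $b,c$ and in $d,e$, satisfies the cyclic identity in $c,d,e$, and is fixed by $\pi$. The classical derivation of the last symmetry from the others divides by $2$. Formula \eqref{leibniz} gives it directly, which is why the prime $2$ plays no role above.
\end{remark}

\begin{remark}
Krasilnikov (\cite{Kr}, Proposition 1.5) showed that $f\notin L_4$ in the free ring. So the factor $3$ in Lemma \ref{key} cannot be dropped, and the class of $f$ modulo $L_4$ has order exactly $3$.
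\end{remark}

Our induction costs a factor of $3$ at each step, and we do not know whether this is necessary:

\begin{question}
Is $3[M_j,L_k]\subset L_{j+k}$ in every associative ring, for all odd $j$?
\end{question}

\end{document}
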